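\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Satisfiability of Ordering CSPs Above Average:\\ Single-Exponential Time and Linear Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an ordering CSP of arity $k$, can we satisfy $t$ more constraints than a random ordering does? Makarychev, Makarychev, and Zhou gave a kernel on $O_k(t^2)$ variables for this problem, and an algorithm whose dependence on $t$ is $2^{O_k(t^2\log t)}$. We give a kernel on $O_k(t)$ variables and a deterministic algorithm with running time $2^{O_k(t)}$ plus a linear term. The exponent is optimal up to a constant factor under the Exponential Time Hypothesis. Such results were previously known for $k\le 3$.

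The algorithms rest on two inequalities. First, if the objective depends on $\nu$ variables and $k$ is large enough, then the optimum exceeds the average by at least $\nu/(k\cdot k!)$. This bound is attained. Second, the excess is $\Omega_k(\sum_v\log(1+d_v))$, where $d_v$ counts the variables whose adjacent transposition with $v$ can change the objective.
\end{abstract}

\section{Introduction}

An instance of an ordering constraint satisfaction problem (CSP) of arity $k\ge2$ has a set $V$ of $n$ variables and a list of $m$ constraints. Each constraint is a condition on the relative order of at most $k$ variables. Maximum Acyclic Subgraph ($k=2$) and Betweenness ($k=3$) are the standard examples. We write $\Phi(\sigma)$ for the number of constraints satisfied by a linear ordering $\sigma$ of $V$, and $OPT$ and $AVG$ for the maximum and the mean of $\Phi$. The difference $OPT-AVG$ is the \emph{advantage}.

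Under the Unique Games Conjecture, no efficient algorithm has a better approximation ratio than a random ordering~\cite{GHMRC}. It is therefore natural to ask how much time a given additive gain costs.

\begin{definition}[Satisfiability Above Average]
The input is an instance of arity $k$ and an integer $t\ge1$. The question is whether $OPT\ge AVG+t$.
\end{definition}

Gutin et al.~\cite{GKSY,GKMY,GIMY} found kernels with $O(t^2)$ variables for arities $2$ and $3$. For these arities, Kim and Williams~\cite{KW} reduced the number of variables to $O(t)$ and obtained running time $2^{O(t)}\mathrm{poly}(m,n)$. For general $k$, Makarychev, Makarychev, and Zhou~\cite{MMZ} proved fixed-parameter tractability. Their kernel has $O_k(t^2)$ variables and is solved in time $2^{O_k(t^2\log t)}$; finding the ordering takes additional time $n^{O(k)}$. To our knowledge, these have remained the best bounds for $k\ge4$.

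A linear kernel alone does not extend the running time of~\cite{KW} to higher arities. Instances of arity $3$ can be solved in time $2^{O(n)}$, but Kim and Gon\c{c}alves~\cite{KG} proved that arity $4$ admits no $2^{o(n\log n)}$ algorithm under the Exponential Time Hypothesis (ETH). We show that a single-exponential dependence on $t$ is nevertheless possible for every arity.

\begin{theorem}\label{thm:time}
There is a deterministic algorithm that runs in time $O_k(m+n)+2^{O_k(t)}$ and either finds an ordering of value at least $AVG+t$ or correctly reports that there is none. Under ETH, the problem has no $2^{o(t)}\mathrm{poly}(m,n)$ algorithm for any $k\ge2$.
\end{theorem}

Throughout the paper, $k_0$ is a sufficiently large absolute constant, and
$$\kappa_k=k\cdot k!\quad\text{for }k\ge k_0,\qquad \kappa_k=2\cdot4^k\,k\cdot k!\quad\text{for }k<k_0.$$

\begin{theorem}\label{thm:kernel}
In time $O_k(m+n)$, one can either certify that $OPT\ge AVG+t$, or compute an instance of arity $k$ with the same advantage, fewer than $\kappa_kt$ variables, and $O_k(t^2)$ constraints.
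\end{theorem}

We derive both theorems from lower bounds on the advantage. In the \emph{swap graph} on $V$, variables $u$ and $v$ are adjacent if they are consecutive in some ordering whose value changes when they are exchanged. Let $d_v$ be the degree of $v$. We call $v$ \emph{essential} if $d_v>0$, that is, if moving $v$ alone can change $\Phi$. Let $\nu$ be the number of essential variables.

\begin{theorem}\label{thm:linear}
Every instance of arity $k$ satisfies $OPT-AVG\ge\nu/\kappa_k$.
\end{theorem}

\begin{theorem}\label{thm:degrees}
For every $k$ there is $\lambda_k>0$ such that every instance of arity $k$ satisfies
$$OPT-AVG\ge\lambda_k\sum_{v\in V}\ln(1+d_v).$$
\end{theorem}

For $k\ge k_0$, Theorem~\ref{thm:linear} holds with equality for disjoint copies of the constraint ``not $v_1<\dots<v_k$''. Some restriction on $k$ is needed for the constant $k\cdot k!$: a directed triangle has $k=2$, $\nu=3$, and advantage $1/2$. We do not determine the best constant for $k<k_0$. For Maximum Acyclic Subgraph in oriented graphs, Berger and Shor~\cite{BS} proved the bound of Theorem~\ref{thm:degrees} with $\sqrt{d_v}$ in place of $\ln(1+d_v)$. We do not know whether that form holds for all $k$.

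\medskip
\noindent\textbf{Techniques.}
The proof in~\cite{MMZ} bounds the advantage by the standard deviation of $\Phi$, which may be as small as $O(\sqrt\nu)$. We instead bias the random assignment so that gains from different sets of variables add up. Let $x=(x_v)_{v\in V}$ have independent coordinates with arbitrary distributions, and let $\E_S$ denote averaging over the coordinates in $S$.

\begin{definition}
A \emph{test function} for $S\subseteq V$ is a function $w(x_S)\in[-1,1]$ such that $\E_{\{v\}}w=0$ for all $v\in S$. Given $\varepsilon_1,\dots,\varepsilon_{k-1}\in[0,1]$, we call $w$ \emph{$\varepsilon$-thin} if for every nonempty $Q\subsetneq S$ there is a function $\phi(x_Q)\in[0,1]$ with $|w|\le\phi$ and $\E\phi\le\varepsilon_{|Q|}$. If $\varepsilon_p=2^{-p}$, we simply say \emph{thin}.
\end{definition}

\begin{theorem}[Inequality for Product Spaces]\label{thm:product}
Let $\M$ be an antichain of nonempty subsets of $V$ of size at most $k$. Let $f$ be a sum of bounded functions, each depending only on the coordinates in one member of $\M$. Suppose that every $S\in\M$ has an $\varepsilon$-thin test function $w_S$ with $\E[w_Sf]\ge\gamma>0$. Then there are a partition $T_1,\dots,T_r$ of $\bigcup\M$ into subsets of members of $\M$, and a distribution $\mu$ that has a density with respect to the law of $x$, such that
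$$\int f\,d\mu\ge\E f+\gamma\sum_{i=1}^r c_{|T_i|},\qquad\text{where } c_p=\prod_{l=p}^{k-1}(1-\varepsilon_l).$$
If all $|w_S|\le1/2$, then the coordinates can be listed so that, under $\mu$, each has conditional density at least $1/2$ given the preceding ones.
\end{theorem}

If $\varepsilon_l\le1/(l+1)$ for all $l$, as is the case for thin functions, then $c_p\ge p/k$. The gain is then at least $\gamma|\bigcup\M|/k$.

The proof develops the greedy layering that Kim and Williams~\cite{KW} used for linear equations over $\mathbb F_2$ (see also~\cite{CFG}). As in~\cite{GHMRC,GIMY,GZ,Mak}, we pass from orderings to a product space by putting variables into buckets. Our test functions are built from Specht's proper polynomials~\cite{Specht}. Theorem~\ref{thm:linear} is similar in spirit to the junta theorem of Nisan and Szegedy~\cite{NS}, and our potential functions were suggested by the weighting of variables by degree of Chiarelli, Hatami, and Saks~\cite{CHS}.

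\medskip
\noindent\textbf{Extensions.}
Theorem~\ref{thm:product} also gives kernels on $O(t)$ variables for the more general problems of~\cite{MMZ}, including CSPs defined by linear inequalities. We claim the single-exponential running time only for ordering CSPs.

\medskip
\noindent\textbf{Overview.}
Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelim} sets up notation. We construct test functions in Section~\ref{sec:test}, prove Theorems~\ref{thm:linear} and~\ref{thm:degrees} in Sections~\ref{sec:linear} and~\ref{sec:degrees}, and deduce Theorems~\ref{thm:time} and~\ref{thm:kernel} in Section~\ref{sec:main}. Section~\ref{sec:product} proves Theorem~\ref{thm:product} and does not rely on the earlier sections. Section~\ref{sec:general} contains the extensions.

\section{Proof Overview}\label{sec:overview}

The value of an ordering is determined by the acyclic orientation that it induces on the swap graph. There are at most $\prod_v(1+d_v)$ such orientations. By Theorem~\ref{thm:degrees}, either this product is $2^{O_k(t)}$ and we can try them all, or the answer is ``yes''.

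To prove the two lower bounds, we distribute the variables among a constant number of buckets and order each bucket at random. Integrality of $\Phi$ yields test functions with correlation about $1/k!$, so Theorem~\ref{thm:product} gives a distribution that gains $\Omega_k(\nu)$. We then subdivide the buckets and repeat. Each round gains a constant for every variable that is still essential.

A variable $v$ should share its bucket with one of its neighbors for about $\log d_v$ rounds, which explains Theorem~\ref{thm:degrees}. The difficulty is that separating two other variables may make all the edges at $v$ irrelevant at once. We show that whenever this risk is significant, there is also a constant probability that many of these edges survive and become simpler. A potential function balances the two outcomes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordering Functions}
An \emph{ordering function} is a real function on the linear orderings of $V$. It is \emph{$S$-local} if it depends only on the induced ordering of $S$. It has \emph{arity $k$} if it is a sum of $S$-local functions with $|S|\le k$. An $S$-local function is \emph{reducible} if it is a sum of $T$-local functions with $T\subsetneq S$. Sections~\ref{sec:test}--\ref{sec:degrees} apply to every integer-valued ordering function $\Phi$ of arity $k$. Running times refer to the word RAM.

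Fix a reference ordering of $V$. For $A\subseteq V$, let $\sigma[A]$ list $V\setminus A$ in the reference order and then $A$ in the order $\sigma$. Define
\begin{equation}\label{eq:delta}
\Delta_SF(\sigma)=\sum_{A\subseteq S}(-1)^{|S\setminus A|}F(\sigma[A]).
\end{equation}
The \emph{maximal sets} of $F$ are the inclusion-maximal sets $S$ for which $\Delta_SF$ is not the zero function. We use three properties.
\begin{enumerate}
\item[(P1)] $\Delta_SF$ is $S$-local, and $F=\sum_S\Delta_SF$ by M\"obius inversion.
\item[(P2)] If $F$ is $T$-local and $S\not\subseteq T$, then $\Delta_SF=0$. Indeed, for $v\in S\setminus T$, the terms $A$ and $A\cup\{v\}$ cancel.
\item[(P3)] If $S$ is a maximal set of $F$, then $\Delta_S\Delta_SF=\Delta_SF\ne0$, by (P1) and (P2). Hence $\Delta_SF$ is not reducible, and in particular $|S|\ne1$.
\end{enumerate}
By (P1) and (P2), the union of the maximal sets of $\Phi$ is the set of essential variables. A constraint contributes to at most $2^k$ of the functions $\Delta_S\Phi$. So, using radix sort, we can compute all nonzero $\Delta_S\Phi$ and all maximal sets in time $O_k(m+n)$.

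\subsection{Buckets}
A \emph{bucketing} is a map $P$ from $V$ to a linearly ordered set. Two distinct variables are \emph{tied} if they have the same image. Let $\sigma^P$ be the ordering that sorts $V$ by $P$ and breaks ties by $\sigma$, and put $F^P(\sigma)=F(\sigma^P)$. If $F$ is $S$-local, then so is $F^P$.

We fix $q=2k^6$ and give $[q]^V$ the uniform measure. Each $x\in[q]^V$ is a bucketing. Let $\overline F(x)$ be the mean of $F^x$ over all orderings. If $F$ is $S$-local, then $\overline F$ depends only on $x_S$. Clearly, $\E\overline\Phi=AVG$ and $\max\overline\Phi\le OPT$.

\section{Test Functions for Ordering CSPs}\label{sec:test}

\begin{theorem}\label{thm:test}
Let $2\le s=|S|\le k$, and let $g$ be an integer-valued $S$-local function that is not reducible. There is a thin test function $w$ on $[q]^S$ with $\E[w\overline g]\ge4^{-s}/(2\,s!)$. If $s$ exceeds an absolute constant, then there is one with $\E[w\overline g]\ge(1-s^{-4})/s!$.
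\end{theorem}

\subsection{Products of Commutators}
We view orderings of $S$ as words in noncommuting letters. We extend $g$ linearly to polynomials $L=\sum_\pi L(\pi)\,\pi$, where $\pi$ ranges over these words. Such a polynomial is \emph{proper} if it vanishes whenever one letter is replaced by $1$. Write $[X,Y]=XY-YX$ and $[a_1,\dots,a_j]=[[a_1,\dots,a_{j-1}],a_j]$. For $j\ge2$ letters, we call the latter a \emph{commutator} with \emph{tail} $a_3,\dots,a_j$. A product of commutators that uses each letter once is proper.

\begin{claim}[Specht~\cite{Specht}]\label{claim:specht}
These products span the space of proper polynomials.
\end{claim}
\begin{proof}
Use $Xa=aX+[X,a]$, where $X$ is a letter or a commutator, to move single letters to the left and sort them. Each correction term has fewer single letters, so the process ends. We get $L=\sum_Au_AL_A$, where the word $u_A$ lists $A$ in the reference order and $L_A$ is a combination of products of commutators on $S\setminus A$. Take an inclusion-maximal $A$ with $L_A\ne0$. Replacing the letters of $A$ by $1$ turns $L$ into $L_A$. If $L$ is proper, this forces $A=\varnothing$.
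\end{proof}

\begin{lemma}\label{lem:L}
There are a partition of $S$ into blocks $B_1,\dots,B_b$ of sizes $\ell_j+2$, with $\ell_j\ge0$, and a proper polynomial $L$ with $g(L)\ge1$, such that every word of $L$ lists $B_1$, then $B_2$, and so on, and
\begin{equation}\label{eq:Lambda}
\Lambda:=\max_\pi|L(\pi)|\le\prod_{j=1}^b\min\bigl(1,2^{\ell_j}/\ell_j!\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The proper polynomials form the annihilator of the space of reducible functions. By Claim~\ref{claim:specht}, $g(L_0)\ne0$ for some product of commutators $L_0=C_1\cdots C_b$. Choose one with $b$ as large as possible. Since $g(L_0)$ is an integer, we may assume $g(L_0)\ge1$, after exchanging the first two letters of $C_1$ if necessary. Let $B_j$ be the set of letters of $C_j$.

Exchanging two consecutive tail letters $a,a'$ does not change $g(L_0)$. Indeed, if $X$ is the commutator formed by the preceding letters, then
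$$[[X,a],a']-[[X,a'],a]=X[a,a']-[a,a']X.$$
For each subsequent letter $c$, use $[YY',c]=[Y,c]Y'+Y[Y',c]$. The change in $L_0$ is thus a combination of products of $b+1$ commutators, and $g$ vanishes on all of them.

Let $L$ be the average of $L_0$ over all permutations of each tail. Then $g(L)=g(L_0)$. In the expansion of a commutator, each tail letter in turn is attached on the left or on the right, and every resulting word has coefficient $\pm1$. A given word on $B_j$ with $i$ tail letters on the left arises from at most $\binom{\ell_j}{i}\le2^{\ell_j}$ of the $\ell_j!$ orders of the tail. This gives~\eqref{eq:Lambda}.
\end{proof}

\subsection{From Polynomials to Test Functions}
Fix $L$ as in Lemma~\ref{lem:L}. For $z=\{z_1<\dots<z_s\}\subseteq[q]$ and a word $\pi$, let $z^\pi\in[q]^S$ assign $z_l$ to the $l$-th letter of $\pi$. The set of values assigned to $B_j$ is the same for all words of $L$. Let $I_j(z)$ be the smallest interval of integers containing it. A point of $[q]$ is \emph{free} for $z$ if it lies in none of the $I_j(z)$.

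\begin{lemma}\label{lem:construction}
Let $\Z$ be a family of $s$-subsets of $[q]$. Let $J_v\subseteq[q]$, $v\in S$, be sets such that $z^\pi_v\in J_v$ whenever $z\in\Z$ and $L(\pi)\ne0$. Let $0<\eta\le1$. Suppose that for all $z\in\Z$ and $v\in S$, the set $U_v(z)$ of free points outside $J_v$ has size at least $|J_v|/\eta$. Then there is a test function $w$ with
$$\E[w\overline g]\ge|\Z|/q^s\qquad\text{and}\qquad|w(x)|\le\Lambda\,\eta^{|\{v:\,x_v\notin J_v\}|}.$$
\end{lemma}
\begin{proof}
Define
$$w(x)=\sum_{z\in\Z}\sum_\pi L(\pi)\prod_{v\in S}\left(\one[x_v=z^\pi_v]-\frac{\one[x_v\in U_v(z)]}{|U_v(z)|}\right).$$
The factor for $v$ sums to zero over $x_v$, so $\E_{\{v\}}w=0$.

Fix $x$ and let $R=\{v:x_v\notin J_v\}$. A pair $(z,\pi)$ is determined by $z^\pi$, and it contributes to $w(x)$ only if $z^\pi$ agrees with $x$ outside $R$. So at most $\prod_{v\in R}|J_v|$ pairs contribute, each at most $\Lambda\prod_{v\in R}(\eta/|J_v|)$ in absolute value. This proves the bound on $|w|$.

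Now expand the product in $\sum_xw(x)\overline g(x)$, and let $R$ denote the set of factors from which we take the second summand. The terms with $R=\varnothing$ add up to $|\Z|\,g(L)\ge|\Z|$. For $R\ne\varnothing$, fix $z$ and free values $x_R$. A free point compares in the same way with all the values of a block. Hence, for words $\pi$ of $L$, the number $\overline g(x_R,z^\pi_{S\setminus R})$ depends only on the restriction of $\pi$ to $S\setminus R$. Since $L$ is proper, these terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
First let every $J_v$ be the upper half of $[q]$, and let $\Z$ consist of all its $s$-subsets. The lower half is free, so Lemma~\ref{lem:construction} applies with $\eta=1$. The function $w'=2^{-s}w/\Lambda$ is thin, since $|w'|\le2^{-s}$. As $q\ge2s^6$,
$$\E[w'\overline g]\ge\frac{1}{2^s\Lambda q^s}\binom{q/2}{s}\ge\frac{1-s^{-4}}{4^s\Lambda\,s!}.$$
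Since $\Lambda\le1$, this proves the first assertion. It also proves the second when $\Lambda\le4^{-s}$.

Suppose now that $\Lambda>4^{-s}$ and $s$ is large. Put $\delta=1/1000$. By~\eqref{eq:Lambda}, $\ell_j!<8^s$, so every block has size at most $\delta s$. Also $2^\ell/\ell!\le e^{16}8^{-\ell}$ for all $\ell$, so $4^{-s}<e^{16b}8^{2b-s}$. This gives $b>s/30$.

Let $\Z$ consist of the sets $z$ that have at least $q/40$ free points and satisfy $|z_l-lq/s|\le\delta q$ for all $l$. If the block of $v$ occupies positions $l_1,\dots,l_2$, let
$$J_v=[q]\cap[\,l_1q/s-\delta q,\ l_2q/s+\delta q\,].$$
Then $|J_v|\le4\delta q$ and $|U_v(z)|\ge q/40-4\delta q\ge4|J_v|$. Apply Lemma~\ref{lem:construction} with $\eta=1/4$. We get $|w(x)|\le\prod_v\phi_v(x_v)$, where $\phi_v$ equals $1$ on $J_v$ and $1/4$ elsewhere. Since $\E\phi_v\le1/2$, the function $w$ is thin.

It remains to show that $s!\,|\Z|/q^s\ge1-s^{-4}$. The left side is the probability that $s$ independent uniform elements of $[q]$ are distinct and form a member of $\Z$. A collision has probability at most $s^2/(2q)\le s^{-4}/4$. Generate the elements as $\lceil qu_l\rceil$, where $u_1<\dots<u_s$ are the order statistics of a uniform sample from $[0,1]$. By Hoeffding's inequality, $|u_l-l/s|\le\delta/2$ for all $l$, except with probability $e^{-\Omega(s)}$.

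The part of $[0,1]$ outside the intervals spanned by the blocks consists of $b+1$ specified spacings of the sample. The spacings are exchangeable, so its length is distributed as $u_{b+1}$. This length is therefore at least $1/30-\delta/2$, except with probability $e^{-\Omega(s)}$. In that case, at least $q(1/30-\delta/2)-2b\ge q/40$ points are free. For large $s$, the total failure probability is below $s^{-4}$.
\end{proof}

\subsection{One Round of Bucketing}
From now on, let $\gamma_k=(1-k^{-4})/k!$ for $k\ge k_0$, and $\gamma_k=4^{-k}/(2\,k!)$ for $k<k_0$. Put $\alpha=1/(2q)$. We call a random $x\in[q]^V$ \emph{diffuse} if its coordinates can be listed so that each takes each value with probability at least $\alpha$, given the preceding ones. This is a source in the sense of Santha and Vazirani~\cite{SV}.

\begin{corollary}\label{cor:round}
Every nonempty maximal set $S$ of $\Phi$ has a thin test function $w_S$ with $\E[w_S\overline\Phi]\ge\gamma_k$. Consequently, $OPT\ge AVG+\gamma_k\nu/k$, and there is a diffuse $x$ with $\E\,\overline\Phi(x)\ge AVG+\gamma_k\nu/(2k)$.
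\end{corollary}
\begin{proof}
By (P3), Theorem~\ref{thm:test} applies to $g=\Delta_S\Phi$. It gives $\E[w_S\overline g]\ge\gamma_k$ for every size $2\le s\le k$, provided that $k_0$ is large enough. Any other $T$ with $\Delta_T\Phi\ne0$ misses a variable of $S$, so $\overline{\Delta_T\Phi}$ is orthogonal to $w_S$. Thus $\E[w_S\overline\Phi]\ge\gamma_k$. For the remaining statements, apply Theorem~\ref{thm:product} to the functions $w_S$ and $w_S/2$, respectively.
\end{proof}

\section{Advantage and the Number of Essential Variables}\label{sec:linear}

Corollary~\ref{cor:round} proves Theorem~\ref{thm:linear} for $k<k_0$. For $k\ge k_0$, we must recover a factor $1-k^{-4}$.

\begin{proof}[Proof of Theorem~\ref{thm:linear} for $k\ge k_0$]
Let $\M$ be the hypergraph of maximal sets of $\Phi$. Group the nonconstant terms $\Delta_T\Phi$ by the connected components of $\M$. The resulting functions depend on disjoint sets of variables, so their advantages add up. By (P2), the maximal sets of each are those of its component. We may thus assume that $\M$ is connected. If $\M=\{S\}$, then $\Phi$ is a nonconstant integer function on $|S|!$ orderings. Its advantage is at least $1/|S|!\ge\nu/(k\cdot k!)$.

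Suppose that $|\M|\ge2$, and write $f=\overline\Phi$. Apply Theorem~\ref{thm:product} with the functions $w_S$ of Corollary~\ref{cor:round}. The parts of size $k$ are disjoint members $A_1,\dots,A_M$ of $\M$. Put $\nu'=\nu-kM$. We have $c_k=1$, and
$$c_p\ge\frac{p}{k-1}(1-2^{1-k})\ge\frac pk+\frac p{2k^2}\qquad\text{for }p<k.$$
Therefore,
\begin{equation}\label{eq:first}
OPT-AVG\ge\gamma_k\left(\frac\nu k+\frac{\nu'}{2k^2}\right).
\end{equation}

We now prove a second bound. Merge each $A_j$ into a single coordinate, distributed with density $1+w_{A_j}$. This gives a product space with $M+\nu'\ge\nu/k$ coordinates. Denote its expectation by $\E'$. No member of $\M$ contains two of the $A_j$, so
$$\E'f=\E f+\sum_j\E[w_{A_j}f]\ge AVG+\gamma_kM.$$
For $S\in\M$, let $\hat S$ be the set of new coordinates that $S$ meets, and let $\hat\M$ consist of the inclusion-maximal sets $\hat S$. By connectivity, each $A_j$ meets another member of $\M$, which is not contained in $A_j$. So every member of $\hat\M$ equals $\hat S$ for some $S\notin\{A_1,\dots,A_M\}$.

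Fix such an $S$. For each $A_j$ that meets $S$, thinness gives a function $\phi_j(x_{A_j\setminus S})\in[0,1]$ with $|w_{A_j}|\le\phi_j$ and $\E\phi_j\le2^{-|A_j\setminus S|}$. With products over these $j$, and with $0/0=0$, define
$$W=\frac{w_S}k\prod_j\frac{1-\phi_j}{1+w_{A_j}}.$$
Then $|W|\le1/k$, and $W\prod_j(1+w_{A_j})=k^{-1}w_S\prod_j(1-\phi_j)$. Each coordinate in $\hat S$ contains a variable of $S$, and no $\phi_j$ depends on $x_S$. Hence $W$ is a test function for $\hat S$ in the new space. Since $S$ is maximal, $\E_S[w_Sf]$ is the constant $\E[w_Sf]$. Thus
$$\E'[Wf]=\frac{\E[w_Sf]}k\prod_j(1-\E\phi_j)\ge\frac{\gamma_k}k\cdot\frac12\bigl(1-k2^{-k/2}\bigr)\ge\frac{\gamma_k}{4k}.$$
Here we used that $|A_j\setminus S|<k/2$ for at most one $j$. Apply Theorem~\ref{thm:product} to $\hat\M$ with $\varepsilon_p=1/k$. As $M=(\nu-\nu')/k$, we get
\begin{equation}\label{eq:second}
OPT-AVG\ge\gamma_k\left(\frac{\nu-\nu'}k+\frac\nu{4k^3}\right).
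\end{equation}
Adding $2k$ times~\eqref{eq:first} to~\eqref{eq:second} eliminates $\nu'$. For large $k$, it follows that
\[OPT-AVG\ge\frac\nu{k\cdot k!}\,(1-k^{-4})\left(1+\frac1{4k^2(2k+1)}\right)\ge\frac\nu{k\cdot k!}.\qedhere\]
\end{proof}

\section{Advantage and the Swap Graph}\label{sec:degrees}

In this section, $n\ge2$ and all constants depend only on $k$. For a bucketing $P$ and $x\in[q]^V$, let $Px$ be the bucketing $v\mapsto(P(v),x_v)$, with pairs ordered lexicographically. Then $F^{Px}=(F^P)^x$. We say that $x$ \emph{splits} a pair $\{u,v\}$ if $x_u\ne x_v$.

\begin{claim}\label{claim:diffuse}
Let $x$ be diffuse.
\begin{enumerate}
\item[(a)] If $G\ne0$ is a sum of functions of at most $d$ coordinates each, then $\Pr(G(x)\ne0)\ge\alpha^d$.
\item[(b)] For every $a\in[q]^V$, we can couple $x$ with independent events of probability $\alpha$, one for each $v$, so that the event for $v$ implies $x_v=a_v$.
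\end{enumerate}
\end{claim}
\begin{proof}
For (b), sample the coordinates in the listed order. For (a), use induction on the number of coordinates; the case $d=0$ is trivial. Fix the first coordinate in all possible ways. If every restriction of $G$ is nonzero, apply the induction hypothesis to each. Otherwise, one restriction is zero and another is not. The latter equals the difference of the two, so it is a sum of functions of at most $d-1$ coordinates. It is selected with probability at least $\alpha$.
\end{proof}

\subsection{Types}
Let $F$ have arity $k$, and suppose that $F^P\ne0$. Let $r$ be the largest number of tied pairs in a maximal set of $F^P$. We call the maximal sets with $r$ tied pairs \emph{top sets}. If $r\ge1$, a \emph{transversal} is a collection of tied pairs such that every top set contains one of them, and $\tau$ is the minimum size of a transversal. If $r=0$, we put $\tau=0$. The \emph{type} of $F$ at $P$ is $(r,\tau)$. Types are compared lexicographically.

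\begin{lemma}\label{lem:type}
Let $F$ have type $(r,\tau)$ at $P$.
\begin{enumerate}
\item[(a)] If $F^{Px}\ne0$, then the type of $F$ at $Px$ is at most $(r,\tau)$. It is strictly smaller if $r\ge1$ and $x$ splits a pair of a minimum transversal.
\item[(b)] If $x$ is diffuse, then $\Pr(F^{Px}=0)$ is zero for $r=0$, and $O_k(\tau^{-2})$ for $r\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F^{Px}=\sum_T(\Delta_TF^P)^x$, where the term for $T$ is $T$-local.

(a) By (P2), every maximal set of $F^{Px}$ lies in a maximal set of $F^P$. So $r$ cannot increase. If $r$ stays the same, then each new top set lies in an old top set, and its tied pairs under $Px$ are exactly those of the old set under $P$. Hence the unsplit pairs of an old transversal form a new transversal.

(b) Let $S$ be a maximal set of $F^P$, and let $g=\Delta_SF^P$. By~\eqref{eq:delta}, $g$ depends only on the order within the tied pairs of $S$. If $x$ splits none of them, then $g^x=g$. In this case, (P2) and (P3) give $\Delta_SF^{Px}=g\ne0$, so $F^{Px}\ne0$. This settles the case $r=0$.

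Let $r\ge1$; we may assume that $\tau$ is large. Take a maximal family of top sets of which no two share a tied pair. Their tied pairs form a transversal, so the family has at least $\tau/k^2$ members. By the sunflower lemma~\cite{ER}, it contains $M=\Omega_k(\tau^{1/k})$ sets whose pairwise intersections all equal one set $Y$. As $M\ge2$, no two variables of $Y$ are tied.

Fix $a\in[q]^Y$. For $u\notin Y$, let $a_u=a_y$ if $u$ is tied to some $y\in Y$, and $a_u=1$ otherwise. If $x$ agrees with $a$ on one of the $M$ sets, it splits no tied pair of that set. By Claim~\ref{claim:diffuse}(b), the probability that $x$ differs from $a$ on each of the $M$ disjoint petals is at most $(1-\alpha^k)^M$. A union bound over $a\in[q]^Y$ gives
\[\Pr(F^{Px}=0)\le q^k(1-\alpha^k)^M=O_k(\tau^{-2}).\qedhere\]
\end{proof}

\subsection{The Potential of a Variable}
For $u\ne v$, let $D_{uv}(\sigma)$ be the value of $\Phi$ when $u$ is moved to just after $v$, minus its value when $u$ is moved to just before $v$. This function is $(V\setminus\{u\})$-local. Only terms of $\Phi$ involving both $u$ and $v$ contribute to it, so it has arity $k$.

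We call $u$ a \emph{partner} of $v$ at $P$ if $u$ and $v$ are tied and $D_{uv}^P\ne0$. The type of the partner is the type of $D_{uv}$ at $P$. A variable that has a partner is essential for $\Phi^P$. At a constant bucketing, $v$ has exactly $d_v$ partners.

Let $h=\lceil\ln n\rceil$, and let $K>0$ be a constant to be chosen below. A partner of type $(r,\tau)$ has \emph{weight}
$$\theta(r,\tau)=\exp\Bigl(-K\Bigl(2r+\sum_{j=1}^{\min(\tau,h)}j^{-2}\Bigr)\Bigr).$$
The truncation at $h$ only serves to make the weights easy to compute. Since $\sum_jj^{-2}<2$, all weights lie between $\theta_0=e^{-K(k^2+2)}$ and $1$, and lowering the type never lowers the weight. Moreover,
\begin{equation}\label{eq:weight}
\theta(r',\tau')\ge(1+K/\tau^2)\,\theta(r,\tau)\qquad\text{if }(r',\tau')<(r,\tau)\text{ and }1\le\tau\le h.
\end{equation}
For a nonempty set $N$ of partners of $v$, let $\theta(N)$ be its least weight. Define
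$$\Psi_v(P)=\max_N\ \theta(N)\ln(1+|N|),$$
and put $\Psi_v(P)=0$ if $v$ has no partners.

\begin{lemma}\label{lem:potential}
There are constants $K,C>0$ such that $\E\,\Psi_v(Px)\ge\Psi_v(P)-C$ for every $v$, every $P$, and every diffuse $x$.
\end{lemma}
\begin{proof}
Assume that $v$ has a partner, and let $N$ attain the maximum. At least $|N|/k^2$ members of $N$ share the same value of $r$. Let $(r,\tau)$ be a median of their types, attained by one of them. Among these members, let $N^-$ consist of those of type at most $(r,\tau)$, and $N^+$ of those of type at least $(r,\tau)$. Both sets have size at least $|N|/(2k^2)$. Put
$$\rho=\alpha^{k+4}/2,\qquad\beta=\rho/(2k^2),\qquad\psi=\theta(N)\ln(1+\beta|N|).$$
Then $\Psi_v(P)-\ln(1/\beta)\le\psi\le\min(|N|,h)$.

\emph{Survival.} Let $\mathcal A$ be the event that at least $\beta|N|$ members of $N$ are partners of $v$ at $Px$. On $\mathcal A$, Lemma~\ref{lem:type}(a) gives $\Psi_v(Px)\ge\psi$. By Claim~\ref{claim:diffuse}(b) and Chebyshev's inequality, with probability $1-O_k(1/|N|)$ every value in $[q]$ is taken by at least $\alpha|N^+|/2$ members of $N^+$. In particular, this holds for the value $x_v$. By Lemma~\ref{lem:type}(b) and Markov's inequality, with probability $1-O_k(\tau^{-2})$ at most $\alpha|N^+|/4$ members $u\in N^+$ have $D_{uv}^{Px}=0$. Since $\alpha|N^+|/4\ge\beta|N|$, we obtain
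$$\Pr(\mathcal A)\ge1-C_1/|N|-C_1/\tau^2.$$
The last term is absent when $r=0$, and $C_1$ does not depend on $K$.

\emph{Simplification.} Suppose that $r\ge1$ and $\tau\le h$. Let $\mathcal B\subseteq\mathcal A$ be the event that at least $\beta|N|$ members of $N$ are partners at $Px$ of type smaller than $(r,\tau)$. On $\mathcal B$, inequality~\eqref{eq:weight} and $\theta(r,\tau)\ge\theta(N)$ give $\Psi_v(Px)\ge(1+K/\tau^2)\psi$.

Fix $u\in N^-$. Choose a pair $\{y,y'\}$ from a minimum transversal for $D_{uv}$ at $P$. It does not contain $u$, because $D_{uv}^P$ is $(V\setminus\{u\})$-local. Choose an ordering $\sigma=\sigma^P$ with $D_{uv}(\sigma)\ne0$, and consider
$$G(x)=\one[x_u=x_v]\cdot\one[x_y\ne x_{y'}]\cdot D_{uv}(\sigma^{Px}).$$
This is a sum of functions of at most $k+4$ coordinates. To see that $G\ne0$, choose $x$ on $V\setminus\{u\}$ to be nondecreasing along $\sigma$ and to split $\{y,y'\}$, and set $x_u=x_v$. Then $\sigma^{Px}$ agrees with $\sigma$ on $V\setminus\{u\}$, so $G(x)\ne0$.

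By Claim~\ref{claim:diffuse}(a) and Lemma~\ref{lem:type}(a), each $u\in N^-$ remains a partner and strictly lowers its type with probability at least $2\rho$. Hence, with probability at least $\rho$, at least $\rho|N^-|\ge\beta|N|$ of them do so. Thus $\Pr(\mathcal B)\ge\rho$.

\emph{Conclusion.} Set $K=C_1/\rho$. If $r\ge1$ and $\tau\le h$, then
$$\E\,\Psi_v(Px)\ge\psi\bigl(\Pr(\mathcal A)+\Pr(\mathcal B)K/\tau^2\bigr)\ge\psi(1-C_1/|N|)\ge\psi-C_1.$$
Otherwise, $\E\,\Psi_v(Px)\ge\psi\Pr(\mathcal A)\ge\psi(1-C_1/|N|-C_1/h)\ge\psi-2C_1$. So we can take $C=2C_1+\ln(1/\beta)$.
\end{proof}

\subsection{Repeated Bucketing}
\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $AVG(P)$ be the mean of $\Phi^P$, and let $\nu(P)$ be its number of essential variables. Define
$$U(P)=AVG(P)+\frac{\gamma_k}{4kC}\sum_v\Psi_v(P).$$
Corollary~\ref{cor:round}, applied to $\Phi^P$, gives a diffuse $x$ with $\E\,AVG(Px)\ge AVG(P)+\gamma_k\nu(P)/(2k)$. At most $\nu(P)$ of the potentials $\Psi_v(P)$ are positive, and the others cannot decrease. By Lemma~\ref{lem:potential},
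\begin{equation}\label{eq:progress}
\E\,U(Px)\ge U(P)+\gamma_k\nu(P)/(4k).
\end{equation}
Start with a constant bucketing $P_0$. While $\nu(P)>0$, replace $P$ by some $Px$ with $U(Px)>U(P)$. Each such step increases the number of buckets, so the process ends after fewer than $n$ steps. At the end, $\Phi^P$ is constant and all $\Psi_v(P)$ vanish. Every ordering consistent with $P$ then has value
$$U(P)\ge U(P_0)\ge AVG+\lambda_k\sum_v\ln(1+d_v),$$
where $\lambda_k=\gamma_k\theta_0/(4kC)$.
\end{proof}

\begin{corollary}\label{cor:search}
Given the nonzero functions $\Delta_S\Phi$, we can find an ordering that meets the bound of Theorem~\ref{thm:degrees} in deterministic time $2^{O_k(n)}$.
\end{corollary}
\begin{proof}
We can compute $AVG(P)$, $\nu(P)$, and the maximal sets of each $D_{uv}^P$ in time $n^{O_k(1)}$. We compute $\min(\tau,h)$ by trying all collections of at most $h$ pairs. The maximum in $\Psi_v$ is found by sorting the weights. So $U(P)$ can be evaluated to within $\gamma_k/(16k)$ in time $n^{O_k(\log n)}$. In each step, try all $q^n$ choices of $x$ and keep the best. By~\eqref{eq:progress}, this strictly increases $U$.
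\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Compute the functions $\Delta_S\Phi$ and the essential variables. If $\nu\ge kt/\gamma_k$, then Lemma~\ref{lem:lineartime} in the appendix finds the required ordering in linear time. Otherwise, discard the inessential variables, which can be placed arbitrarily. Only $O_k(t)$ variables remain. Compute the swap graph in time polynomial in $t$, by testing which $D_{uv}$ are nonzero. There are two cases.
\begin{enumerate}
\item If $\prod_v(1+d_v)\ge3^{\lceil1/\lambda_k\rceil t}$, then $\lambda_k\sum_v\ln(1+d_v)\ge t$. Corollary~\ref{cor:search} finds the required ordering in time $2^{O_k(t)}$.
\item Otherwise, enumerate the acyclic orientations of the swap graph. Evaluate $\Phi$ on one linear extension of each, and compare the best value with $AVG+t$.
\end{enumerate}
The second case finds $OPT$. Indeed, one ordering can be turned into another by adjacent transpositions of pairs on which they disagree. If they induce the same orientation, then none of these pairs is an edge, so the value never changes.

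Two distinct orientations with the same out-degrees differ on an Eulerian subgraph, which contains a directed cycle. This gives the well-known bound $\prod_v(1+d_v)$ on the number of acyclic orientations, which here is $2^{O_k(t)}$. Every acyclic partial orientation extends to a full one, so branching on the edges lists them with polynomial delay.

For the lower bound, recall that ETH excludes algorithms for Vertex Cover that are subexponential in the number of vertices plus edges~\cite{IPZ}. Karp's reduction to Feedback Arc Set~\cite{Karp} has linear size, so Maximum Acyclic Subgraph has no $2^{o(m)}$ algorithm. Double every arc, so that $AVG$ is an integer. Then $OPT$ is determined by the answers for $t=1,\dots,m$.
\end{proof}

To bound the number of constraints in the kernel, we use the variance method of~\cite{AGKSY,MMZ}.

\begin{lemma}\label{lem:size}
We have $\sum_{S\ne\varnothing}\|\Delta_S\Phi\|_\infty\le C_k(OPT-AVG)^2$ for a constant $C_k$.
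\end{lemma}
\begin{proof}
Let $f=\overline\Phi-AVG$, with orthogonal Efron--Stein decomposition $f=\sum_Sf_S$. Since $f$ has degree at most $k$ on $[q]^V$, hypercontractivity gives $\E f^4\le B(\E f^2)^2$ with $B=O_k(1)$ \cite[Chapter~10]{OD}. A mean-zero random variable with this property has $\max f\ge\|f\|_2/(2\sqrt B)$ \cite{AGKSY}. The values of $f_S$ are multiples of $1/(k!\,q^k)$, so $\|f_S\|_2=\Omega_k(1)$ unless $f_S=0$. Hence
$$\sum_S\|f_S\|_2=O_k(\Var f)=O_k\bigl((OPT-AVG)^2\bigr).$$

Let $1\le|S|\le k$, and let $g$ be $S$-local and integer-valued. If $(\overline g)_S=0$, then $\overline g$ is orthogonal to all test functions for $S$. By Theorem~\ref{thm:test} (or trivially if $|S|=1$), $g$ is reducible, so $\Delta_Sg=0$. The maps $g\mapsto(\overline g)_S$ and $g\mapsto\Delta_Sg$ are linear, with rational matrices depending only on $|S|$ and $k$. It follows that $\|\Delta_Sg\|_\infty=O_k(\|(\overline g)_S\|_2)$.

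Apply this to $g=\Delta_S\Phi$. We have
$$g=\Delta_Sg+\sum_{T\supsetneq S}\Delta_S\Delta_T\Phi\qquad\text{and}\qquad(\overline g)_S=f_S-\sum_{T\supsetneq S}\bigl(\overline{\Delta_T\Phi}\bigr)_S.$$
Therefore $\|\Delta_S\Phi\|_\infty=O_k\bigl(\|f_S\|_2+\sum_{T\supsetneq S}\|\Delta_T\Phi\|_\infty\bigr)$. Sum over the sets $S$ of each size, noting that each $T$ has at most $2^k$ subsets, and use downward induction on the size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $\nu\ge\kappa_kt$, or if the sum in Lemma~\ref{lem:size} is at least $C_kt^2$, then $OPT\ge AVG+t$. Otherwise, for every nonempty $S$ with $\Delta_S\Phi\ne0$ and every ordering $\pi$ of $S$, output $\Delta_S\Phi(\pi)-\min\Delta_S\Phi$ copies of the constraint ``$S$ is ordered as $\pi$''. This instance has $O_k(t^2)$ constraints and uses only essential variables. Its objective differs from $\Phi$ by a constant.
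\end{proof}

\section{Inequality for Product Spaces}\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $H_0=\varnothing$. While $H_{i-1}\ne\bigcup\M$, choose $S_i\in\M$ that lexicographically maximizes
$$\bigl(|S\setminus H_{i-1}|,\ |S\setminus H_{i-2}|,\ \dots,\ |S\setminus H_0|\bigr),$$
and put $T_i=S_i\setminus H_{i-1}$, $H_i=H_{i-1}\cup S_i$, and $w_i=w_{S_i}$. For $1\le j<i$, this choice has two consequences.
\begin{enumerate}
\item[(i)] No $S\in\M$ satisfies $S\setminus H_{j-1}\supsetneq S_i\setminus H_{j-1}$, since such a set would be preferred to $S_i$ at step $i$.
\item[(ii)] $|T_j\setminus S_i|\ge|S_i\setminus H_j|$, since $|T_j|\ge|S_i\setminus H_{j-1}|=|S_i\cap T_j|+|S_i\setminus H_j|$.
\end{enumerate}
Using conditional expectations under the product measure, define $F_j=\E[f\mid x_{H_j}]$ and, for $j<i$, $Y_{i,j}=\E[w_if\mid x_{H_j}]$. We claim that
\begin{equation}\label{eq:martingale}
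\E_{T_j\cap S_i}Y_{i,j}=Y_{i,j-1}\qquad\text{for }1\le j<i.
\end{equation}
Indeed, consider $\E_{S_i\setminus H_{j-1}}[w_if]$. A summand of $f$ that belongs to $S\in\M$ contributes only if $S\supseteq S_i\setminus H_{j-1}$, because $w_i$ is a test function. By (i), such a summand involves no further coordinate outside $H_{j-1}$. So $\E_{S_i\setminus H_{j-1}}[w_if]$ depends only on $x_{H_{j-1}}$, and both sides of~\eqref{eq:martingale} are equal to it.

We define $\mu$ by sampling $x_{T_1},x_{T_2},\dots$ in turn. Given $x_{H_{j-1}}$, sample $x_{T_j}$ with density $1+\xi_jw_j$, where $\xi_j$ is the sign of $Y_{j,j-1}$. Coordinates outside $\bigcup\M$ keep their original distribution. Write $\E^*_j$ for the expectation over step $j$. Since $w_j$ depends only on $x_{H_j}$,
\begin{equation}\label{eq:gain}
\E^*_jF_j=F_{j-1}+|Y_{j,j-1}|.
\end{equation}

Next let $i>j$. If $S_i\cap T_j=\varnothing$, then $Y_{i,j}=Y_{i,j-1}$ by~\eqref{eq:martingale}. Otherwise, let $p=|S_i\setminus H_j|$, so that $|T_i|\le p<|S_i\setminus H_{j-1}|$. By (ii), there is a set $Q\subseteq T_j\setminus S_i$ of size $p$. Thinness gives $\phi(x_Q)\in[0,1]$ with $|w_j|\le\phi$ and $\E\phi\le\varepsilon_p$. By Jensen's inequality and~\eqref{eq:martingale},
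\begin{equation}\label{eq:loss}
\E^*_j|Y_{i,j}|\ge\E_{T_j\setminus S_i}\bigl[(1-\phi)\,\E_{T_j\cap S_i}|Y_{i,j}|\bigr]\ge(1-\varepsilon_p)|Y_{i,j-1}|.
\end{equation}
Define
\begin{equation}\label{eq:Z}
Z_j=F_j+\sum_{i>j}|Y_{i,j}|\prod_{l=|T_i|}^{|S_i\setminus H_j|-1}(1-\varepsilon_l).
\end{equation}
The coefficient of $|Y_{j,j-1}|$ in $Z_{j-1}$ is $1$. So~\eqref{eq:gain} and~\eqref{eq:loss} give $\E^*_jZ_j\ge Z_{j-1}$. We also have $Z_r=f$ and $Z_0\ge\E f+\gamma\sum_ic_{|T_i|}$. This proves the inequality.

Finally, list the coordinates part by part. Since $w_j$ is a test function, all coordinates of $T_j$ except the last have conditional density $1$. The last has conditional density $1+\xi_jw_j$, which is at least $1/2$ if $|w_j|\le1/2$.
\end{proof}

\section{General Framework}\label{sec:general}

The paper~\cite{MMZ} also gives quadratic kernels for CSPs whose predicates come from a filtered $A$-lattice. These include CSPs with piecewise polynomial predicates and $(k,b)$-LP CSPs, whose constraints are disjunctions of systems of linear inequalities with bounded integer coefficients. In this setting, the objective $f$ is defined on a product space $\Omega^n$, and $OPT$ is its essential supremum.

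We need the following fact from~\cite[Section~8]{MMZ}. For each such problem, the Efron--Stein decomposition $f=\sum_Sf_S$ has degree at most $k$ and can be computed in linear time. After renaming arguments, all $f_S$ lie in a fixed lattice in a finite-dimensional subspace of $L_\infty(\Omega^k)$.

\begin{corollary}
For each of these problems, there is a linear-time algorithm that either certifies that $OPT\ge AVG+t$ or finds a kernel on $O(t)$ variables.
\end{corollary}
\begin{proof}
Let $\M$ consist of the inclusion-maximal nonempty sets $S$ with $f_S\ne0$. Then $w_S=f_S/(k\|f_S\|_\infty)$ is an $\varepsilon$-thin test function with $\varepsilon_p=1/k$, and $\E[w_Sf]=\|f_S\|_2^2/(k\|f_S\|_\infty)$. All norms on a finite-dimensional space are equivalent, and nonzero lattice vectors are bounded away from zero. So this correlation is at least a constant $\gamma>0$. By Theorem~\ref{thm:product}, either $OPT\ge AVG+t$, or $f$ depends on fewer than $kt/\gamma$ variables. In the latter case, restrict the instance to these variables.
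\end{proof}

\appendix
\section{Finding the Ordering in Linear Time}

\begin{lemma}\label{lem:lineartime}
An ordering of value at least $AVG+\gamma_k\nu/k$ can be found deterministically in time $O_k(m+n)$.
\end{lemma}
\begin{proof}
We derandomize the proof of Theorem~\ref{thm:product} for $f=\overline\Phi$. Each $w_S$ is found in time $O_k(1)$ by trying all products of commutators, and its values are rationals with denominators bounded in terms of $k$.

To choose the sets, keep the members of $\M$ in lists indexed by their number of uncovered variables. Each member moves at most $k$ times. At step $i$, take a member with the most uncovered variables, and let $T_i$ be its uncovered part. Let $S_i$ be the lexicographic maximizer among the members containing $T_i$. This suffices for (i) and (ii), since a set violating (i) contains $T_i$. To find $S_i$, scan the members that contain one fixed variable of $T_i$. Each member is scanned at most $k$ times. A comparison takes time $O_k(1)$, as it depends only on the steps at which the elements of the two sets were covered.

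At step $j$, choose $x_{T_j}$ to maximize $Z_j-Z_{j-1}$, with $Z_j$ as in~\eqref{eq:Z}. The change in $F_j$ involves only constraints that meet $T_j$. For each $i$, the quantity $Y_{i,j}$ changes in at most $k$ steps, and only constraints containing $T_i$ contribute to it. Since the $T_i$ are disjoint, the total time is linear. We obtain $x$ with $\overline\Phi(x)\ge Z_0\ge AVG+\gamma_k\nu/k$.

It remains to find an ordering on which $\Phi^x$ is at least its mean. Build it from left to right. For each unplaced variable $v$, maintain the change in the conditional expectation of $\Phi^x$ caused by placing $v$ next. These changes sum to zero, so we can always place a variable whose change is nonnegative; we keep such variables in a list. Placing $v$ alters only the contributions of constraints that contain $v$. So each constraint is processed $O_k(1)$ times. If $\sigma$ is the resulting ordering, output $\sigma^x$.
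\end{proof}

\end{document}
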